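\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\overline{M}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\gl}{\operatorname{gl}}
\newcommand{\one}{\mathbf 1}

\title[A short proof of polynomiality with mid-ages]
{A short proof of polynomiality for Gromov--Witten classes of root stacks with mid-ages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of F.~You's theorem that the Gromov--Witten classes of a
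root stack $X_{D,r}$ with two markings of ages $k_a/r$ and $1-k_a/r$ are
polynomial in $k_a$ and $r$. A single induction, driven by the absence of poles
in one localization formula, treats all genera, with or without large ages. It
also sharpens the theorem: in genus $g>0$ the polynomial has total degree at
most $2g$ and degree at most $2g-1$ in $r$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $D$ be a smooth divisor in a smooth complex projective variety $X$. Twisted
stable maps to the root stack $X_{D,r}$ record tangency with $D$ modulo $r$
\cite{Cadman}. For fixed contact orders and large $r$, the suitably normalized
invariants are constant in $r$ in genus zero \cite{ACW,FWY0}. In genus $g>0$ they
are polynomials in $r$ \cite{TY,FWY} of degree at most $2g-1$ \cite{TYdeg}. In
genus zero and one there are also approaches through the universal target
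\cite{BNR,Crumplin,Wang}. Cutting a non-separating node produces two markings of
ages $k_a/r$ and $1-k_a/r$, where $k_a$ may grow with $r$. F.~You \cite{You}
proved polynomiality in the presence of such a pair of \emph{mid-ages}. We give a
simpler proof of this result.

Degeneration and localization reduce the problem to the Hurwitz--Hodge classes
$c_j(-R\pi_*\mathcal L)$ of a root gerbe over $D$. For $j\leq g$,
Grothendieck--Riemann--Roch gives what is needed. Markings of large age bring in
the classes with $j>g$. For these, Grothendieck--Riemann--Roch leaves apparent
negative powers of $r$ and too weak a degree bound. This is the main difficulty.

In \cite{You}, following \cite{FWY0,FWY,TYdeg}, it is overcome in four stages.
The theorem is first proved without large ages. That case is then made
equivariant by working in families over approximations to $B\mathbb C^*$, which
in positive genus requires repeating the argument with obstruction theories
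relative to the base. The classes with $j>g$ are next extracted from a
localization residue. Finally the localization is carried out again with large
ages. Genus zero and higher genus are treated separately.

We replace these stages by one observation. In the localization formula for the
local model, one term is the generating series of the Hurwitz--Hodge classes
times an invertible factor, and the other terms involve only smaller discrete
data. The sum has no pole in the equivariant parameter. So the polar part of the
distinguished term is known by induction, while its regular part contains only
classes with $j\le g$. This is Proposition~\ref{prop-main}.

As in \cite{You}, we use three general formulas: Chiodo's formula
\eqref{eq-grr}, virtual localization \eqref{eq-loc}, and the degeneration formula
\eqref{eq-deg}. We use no earlier polynomiality theorem. In particular, the
results of \cite{TY,FWY0,FWY,TYdeg} and \cite[Corollary 11]{JPPZ2} on
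polynomiality in $r$ are not needed, and the Ehrhart theory behind them is
replaced by a summation by parts (Lemma~\ref{lem-mean}).

The reduction to the local model is that of \cite{TY,FWY0,You}. The fact that
the two mid-age markings stay on one vertex was observed in
\cite[Lemma 2.1]{You}, following \cite{JPPZ2}. Isolating a principal graph in a
relative localization formula and inducting on the others is a device of
\cite{FP,GV}. Pole cancellation for the present local model is what computes
double ramification cycles in \cite{JPPZ,JPPZ2}. Our contribution is to use it
as a recursion for the Hurwitz--Hodge classes above the genus.

\subsection{Set-up}
Chow groups have rational coefficients, and twisted stable maps are as in
\cite{AGV}. We write $\bar c\in\{0,\dots,r-1\}$ for the residue of $c$ modulo
$r$. A marking has \emph{weight} $c$ if it maps to the sector of age $\bar c/r$.

Fix a genus $g$, a curve class $\beta$ on $X$, and integers
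$\vec k=(k_1,\dots,k_m)$ with sum $\int_\beta[D]$. Let $m_+$ of them be positive
and $m_-$ negative. Let $\M_{g,\vec k,\beta}(X_{D,r})$ be the space of twisted
stable maps with markings of weights $k_i$. For positive integers $k_a,k_b$ with
$k_a+k_b=r$, the space $\M_{g,\vec k,k_a,k_b,\beta}(X_{D,r})$ has two more
markings, of weights $k_a$ and $k_b$. Let $\tau$ be the map that passes to coarse
spaces, and put
\begin{align*}
F_0(r)&=r^{m_-}\,\tau_*\big[\M_{g,\vec k,\beta}(X_{D,r})\big]^{\vir},\\
F_1(k_a,r)&=r^{m_-+1}\,\tau_*\big[\M_{g,\vec k,k_a,k_b,\beta}(X_{D,r})\big]^{\vir}.
\end{align*}
For $\delta\in\{0,1\}$ and $r>\max_i|k_i|$, the class $F_\delta$ lies in
\[
\mathsf A_\delta=A_*\big(\M_{g,m+2\delta,\beta}(X)
\times_{X^{m_++m_-+2\delta}}D^{m_++m_-+2\delta}\big).
\]

\subsection{Main results}
The first statement is \cite[Theorem 1.2]{You}.

\begin{theorem}\label{thm-zero}
Let $g=0$. For each $k_a$, the class $F_1(k_a,r)$ is independent of $r\gg0$.
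There is an integer $d_0$ such that it takes a single value on the whole range
$k_a,k_b>d_0$.
\end{theorem}

It is the case $g=0$ of the next statement.

\begin{theorem}\label{thm-main}
Let $g\geq0$.
\begin{enumerate}
\item There are an integer $d_0$ and a polynomial $P\in\mathsf A_1[k,r]$ of total
degree at most $2g$ such that $F_1(k_a,r)=P(k_a,r)$ whenever $k_a,k_b>d_0$.
\item For $r\gg0$, the class $F_0(r)$ is a polynomial in $r$ of degree at most
$\max\{2g-1,0\}$. The same holds for $F_1(k_a,r)$ with any fixed $k_a\geq1$.
\item The degree of $P$ in $r$ is at most $\max\{2g-1,0\}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part (1) contains \cite[Theorem 1.3]{You}, which asserts polynomiality in $k_a$
with coefficients of degree at most $2g$ in $r$. As in the proof given there,
polynomiality in $k_a$ refers to the range $k_a,k_b>d_0$, and smaller $k_a$ are
covered by (2). Example~\ref{ex} shows that the threshold cannot be removed.
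Part (2) is known \cite{FWY0,FWY,TYdeg} and is reproved here by the same
argument. The bound on the total degree and part (3) sharpen the statement in
\cite{You}.
\end{remark}

Sections~\ref{sec-gerbe} and~\ref{sec-root} contain the proof. In
Section~\ref{sec-loop} we recover the modified loop axiom of \cite{You}.

\section{Invariants of the root gerbe}\label{sec-gerbe}

This section treats the Hurwitz--Hodge classes of degree at most $g$.

From now on $k=k_a$. An object is \emph{fixed} if it does not depend on $(k,r)$.
All assertions are made for $k$ and $r-k$ larger than a constant that depends on
the fixed data. For a function $F(k,r)$ with values in a fixed
$\mathbb Q$-vector space, we write
\[
\deg F\leq d
\]
if, in such a range, $F$ is a polynomial in $(k,r)$ of total degree at most $d$.
These bounds add under fixed multilinear maps. We will often use the following
evident fact.
\begin{itemize}
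\item[($*$)] For fixed $c\in\mathbb Z$ and $\varepsilon\in\{0,\pm1\}$, the
residue $\overline{c+\varepsilon k}$ is given throughout the range by one of the
expressions $c$, $c+r$, $c+k$, $c+r-k$. It vanishes only if $c=\varepsilon=0$.
\end{itemize}

\subsection{Sums over weightings}
Fix a connected graph $G$ with oriented edges, vertices $x$ and $y$ (possibly
equal), and a function $b:V(G)\to\mathbb Z$ with sum zero. For
$w\in(\mathbb Z/r)^{E(G)}$, let $\partial w(v)$ be the sum of $w_e$ over the
edges leaving $v$ minus the sum over the edges entering $v$. A \emph{weighting}
is a solution of
\[
\partial w=b+k(\one_x-\one_y)\pmod r .
\]
There are $r^{h^1(G)}$ weightings. We write $\langle f\rangle$ for the mean of a
function $f$ over them.

\begin{lemma}\label{lem-mean}
If $f$ is a monomial of degree $d$ in the residues $\bar w_e$, then
$\deg\langle f\rangle\leq d$.
\end{lemma}

For $x=y$ the polynomiality is due to Pixton \cite[Appendix A]{JPPZ}, and the
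degree bound appears in \cite{TYdeg}. See \cite{Spelier} for the dependence of
the constant term on $b$.

\begin{proof}
We prove more. Let $f=\prod_e f_e$, where each $f_e$ is either a power
$\bar w_e^{\,n}$, of \emph{size} $n\geq0$, or a \emph{spike} $r\one[w_e=c]$ with
$c\in\mathbb Z$ fixed, of size $1$. Let $|f|$ be the sum of the sizes. We show
that $\deg\langle f\rangle\leq|f|$ by induction on the number of edges. With no
edges, $\langle f\rangle=1$.

If $f_e=1$ for some $e$, contract $e$ (delete it if it is a loop). This does not
change the mean, so induction applies. If $e$ is a bridge, then $w_e$ has the
same value $c+\varepsilon k$ for all weightings. By ($*$), $f_e$ is then a scalar
of degree at most its size. Taking it out of the mean, we return to the case
$f_e=1$.

So assume that $G$ has no bridges. If $f_e$ is a spike, then $\langle f\rangle$
is the mean of the other factors over the weightings of $G\setminus e$, for a
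modified fixed $b$. Indeed, the factor $r$ compensates for the drop in $h^1$.
Hence
\begin{equation}\label{eq-spike}
\deg\langle f\rangle\leq|f|-1\qquad\text{if $f$ contains a spike.}
\end{equation}

Monomials remain. Choose an edge $e$ and a cycle $\gamma\in\{0,\pm1\}^{E(G)}$
with $\partial\gamma=0$ and $\gamma_e=1$. Write $f=\bar w_e^{\,n}\phi$, where
$\phi$ is a monomial in the other edges. We use a second induction on $|\phi|$,
for all $n$ at once. The expressions
\[
A(r)=\frac1r\sum_{u=0}^{r-1}u^n,\qquad S(z,r)=\sum_{u=0}^{z-1}\big(u^n-A(r)\big)
\]
are polynomials of total degrees at most $n$ and $n+1$. Since $S(0,r)=S(r,r)=0$,
we have $\bar w_e^{\,n}=A(r)+S(\overline{w_e+1},r)-S(\bar w_e,r)$ for every
$w_e$. Translation by $\gamma$ permutes the weightings, so
\begin{equation}\label{eq-parts}
\langle f\rangle=A(r)\langle\phi\rangle+
\big\langle S(\bar w_e,r)\,\big(\phi(w-\gamma)-\phi(w)\big)\big\rangle .
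\end{equation}
The first term has degree at most $|f|$, by the case $f_e=1$. For the second, note
that for $u\in\mathbb Z/r$ and $p\geq1$,
\begin{align*}
(\overline{u+1})^p&=(\bar u+1)^p-r^{p-1}\cdot r\one[u=-1],\\
(\overline{u-1})^p&=(\bar u-1)^p+\tfrac{(r-1)^p-(-1)^p}{r}\cdot r\one[u=0].
\end{align*}
Thus $\phi(w-\gamma)-\phi(w)$ is a fixed linear combination of monomials of size
less than $|\phi|$, and of terms $r^i\phi'$ in which $\phi'$ contains a spike and
$i+|\phi'|\leq|\phi|$. None of these involves $w_e$. Apply the second induction to
the former and \eqref{eq-spike} to the latter. The last term of \eqref{eq-parts}
then has degree at most $(n+1)+|\phi|-1=|f|$.
\end{proof}

\subsection{Hurwitz--Hodge classes}
Let $N$ be the normal bundle of $D$, and let $\mathcal D_0\to D$ be the gerbe of
$r$-th roots of $N$.

\begin{defn}
A \emph{type} $\sigma=(g,\beta,\vec a,\delta)$ consists of a genus $g$, an
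effective (possibly zero) curve class $\beta$ on $D$, fixed integers
$\vec a=(a_1,\dots,a_n)$ with sum $\int_\beta c_1(N)$, and $\delta\in\{0,1\}$. We
require that $\beta\neq0$ or $2g-2+n+2\delta>0$. If $\delta=1$, we set $a_{n+1}=k$
and $a_{n+2}=-k$.
\end{defn}

Let $\M_\sigma(\mathcal D_0)$ be the space of twisted stable maps of genus $g$
and class $\beta$, with markings $p_i$ of weights $a_i$ for
$1\le i\leq n+2\delta$. Let $\pi$ be its universal curve and $\mathcal L$ the
universal root. The space maps by $\epsilon$ to the fixed space
$\M_\sigma(D)=\M_{g,n+2\delta,\beta}(D)$. By orbifold Riemann--Roch,
\begin{equation}\label{eq-rank}
\operatorname{rank}(-R\pi_*\mathcal L)
=g-1+\sum_{i=1}^{n+2\delta}\frac{\bar a_i-a_i}{r}
=g-1+\#\{i\leq n:a_i<0\}+\delta .
\end{equation}
Define
\begin{align*}
h_{\sigma,j}&=r^{j+1-g}\,\epsilon_*\big(c_j(-R\pi_*\mathcal L)
\cap[\M_\sigma(\mathcal D_0)]^{\vir}\big),\\
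H_\sigma&=\sum_{j\geq0}t^{g-j}h_{\sigma,j}\ \in\ A_*(\M_\sigma(D))[t,t^{-1}].
\end{align*}

We recall Chiodo's Grothendieck--Riemann--Roch formula \cite{Chiodo}, in the
exponentiated form of \cite[Corollary 4]{JPPZ}. See \cite[Section 2]{JPPZ2} for
target varieties and \cite{CH} for roots of an arbitrary line bundle. Here the
line bundle is $f^*N(-\sum\bar a_ip_i)$, where $f$ is the universal map. The
formula reads
\begin{multline}\label{eq-grr}
\epsilon_*\big(c(-R\pi_*\mathcal L)\cap[\M_\sigma(\mathcal D_0)]^{\vir}\big)\\
=r^{2g-1}\exp(U)\cap\sum_G\frac{1}{|\Aut G|}\,\iota_{G*}
\Big(\Big\langle\prod_{e\in E(G)}\frac{1-\exp(U_e)}{\psi_e+\psi'_e}\Big\rangle
\cap[\M_G(D)]^{\vir}\Big).
\end{multline}
The sum is over the finitely many dual graphs $G$ of maps in $\M_\sigma(D)$, and
$\iota_G$ is the gluing map. The edges are oriented arbitrarily, and
$\psi_e,\psi'_e$ are the cotangent classes at the tail and head of $e$. The mean
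is over the solutions of
$\partial w(v)=\int_{\beta_v}c_1(N)-\sum_{i\in v}a_i$ modulo $r$. These are
weightings in the above sense. Finally,
\begin{align*}
U&=\sum_{l\geq1}\frac{(-1)^l}{l(l+1)}\,\pi_*\mathcal B_{l+1}
\Big(\frac{\xi-\sum_i\bar a_i[p_i]}{r},\,c_1(\omega_\pi)\Big),\\
U_e&=\sum_{l\geq1}\frac{(-1)^{l+1}}{l(l+1)}\sum_{q=2}^{l+1}\binom{l+1}{q}
B_q\Big(\frac{\bar w_e}{r}\Big)\Big(\frac{\xi_e}{r}\Big)^{l+1-q}
\big(\psi_e^{q-1}-(-\psi'_e)^{q-1}\big).
\end{align*}
Here $B_q$ is the Bernoulli polynomial and $\mathcal B_q(x,y)=y^qB_q(x/y)$. In
$U$, the map $\pi$ is the universal curve of $\M_\sigma(D)$. We write
$\xi=f^*c_1(N)$, with a subscript for its restriction to a node or marking.

\begin{lemma}\label{lem-low}
If $j\leq g$, then $\deg h_{\sigma,j}\leq g+j$.
\end{lemma}

\begin{proof}
The codimension $l$ parts of $U$ and $U_e$ are polynomials of degree at most
$l+1\leq2l$ in $1/r$, $\bar a_i/r$ and $\bar w_e/r$, with fixed coefficients. The
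codimension lost in dividing by the $\psi_e+\psi'_e$ is restored by $\iota_{G*}$.
So the codimension $j$ part of \eqref{eq-grr} is a combination of fixed classes
with coefficients $r^{2g-1-2j}\langle Q\rangle$, where each $Q$ is a fixed
polynomial of degree at most $2j$ in $r$, $\bar a_i$ and $\bar w_e$. By ($*$) and
Lemma~\ref{lem-mean}, $\deg\langle Q\rangle\leq2j$. The corresponding coefficient
of $h_{\sigma,j}$ is $r^{g-j}\langle Q\rangle$.
\end{proof}

\section{Invariants of the root stack}\label{sec-root}

We now prove Theorem~\ref{thm-main}. Put
\[
\mu(g,\delta)=\max\{2g-1+\delta,\,0\}.
\]
It is immediate that
\begin{equation}\label{eq-add}
\sum_v\mu(g_v,\delta_v)\leq\mu(g,\delta)
\qquad\text{if}\quad\sum_vg_v\leq g\quad\text{and}\quad\sum_v\delta_v=\delta\le 1 .
\end{equation}

\subsection{The local model}
Let $Y=\mathbb P(\mathcal O_D\oplus N)$. Let $D_0$ be the section with normal
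bundle $N$ and $D_\infty$ the opposite section. The root divisor of $Y_{D_0,r}$
is $\mathcal D_0$.

Take a type $\sigma$ and a subset $I\subset\{i\leq n:a_i<0\}$, and let $\nu$ be
the number of $i\leq n$ outside $I$ with $a_i<0$. Let $\M_{\sigma,I}$ be the space
of connected relative stable maps to $(Y_{D_0,r},D_\infty)$ of genus $g$ whose
class projects to $\beta$, with the following markings. Those in $I$ are the
relative markings, of contact orders $-a_i$. Every other marking has weight
$a_i$. Write $\epsilon$ also for the projection to $\M_\sigma(D)$. It is proper,
and invariant under the action of $\mathbb C^*$ that scales $N$ with weight $t$.
Therefore
\begin{equation}\label{eq-Z}
Z_{\sigma,I}:=r^{\nu+\delta}\,\epsilon_*[\M_{\sigma,I}]^{\vir}_{\mathbb C^*}
\ \in\ A_*(\M_\sigma(D))[t]
\end{equation}
contains no negative powers of $t$.

The $\mathbb C^*$-fixed loci are indexed by connected bipartite graphs $\Gamma$.
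An edge $e$ is a totally ramified cover of a fiber, of degree $d_e$. A vertex
over $0$ is a connected component of the preimage of $\mathcal D_0$. If the
target expands, the vertices over $\infty$ are the connected components of a
stable rubber map. Otherwise the edges end at the relative markings. Each vertex
$v$ has a genus $g_v$, a class $\beta_v$ on $D$, a set of markings, and a set of
edges $E(v)$.

The effective classes $\beta_v$ sum to $\beta$, and
\[
\sum_ed_e=\sum_{i\in I}|a_i|+\sum_{v\text{ over }\infty}\int_{\beta_v}c_1(N).
\]
So $\Gamma$ lies in a fixed finite set. The only condition on $\Gamma$ that
involves $(k,r)$ is that each vertex $v$ over $0$ satisfy
\begin{equation}\label{eq-bal}
\sum_{i\in v}a_i-\sum_{e\in E(v)}d_e\equiv\int_{\beta_v}c_1(N)\pmod r .
\end{equation}
By ($*$), this holds exactly when $v$ carries both or neither of the mid-age
markings and the two sides are equal as integers. Hence the set of graphs is
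fixed. If a vertex over $0$ is a single point, \eqref{eq-bal} forces it to be a
marking of weight $d_e$ at the end of one edge $e$. We call the other vertices
over $0$ \emph{stable}. A stable vertex has a type
$\sigma_v=(g_v,\beta_v,\vec a_v,\delta_v)$, where $\vec a_v$ lists the fixed
weights of its markings and the numbers $-d_e$ for $e\in E(v)$. Let $\nu_v$ count
its markings of fixed negative weight. Then $\sum\nu_v=\nu$ and
$\sum\delta_v=\delta$.

The virtual localization formula \cite{GP,GV} for this target is worked out in
\cite[Section 3]{JPPZ2}; see also \cite[Section 2.1]{TYdeg}. After push-forward
it reads
\begin{equation}\label{eq-loc}
\epsilon_*[\M_{\sigma,I}]^{\vir}_{\mathbb C^*}
=\sum_\Gamma\frac{1}{|\Aut\Gamma|\prod_ed_e}\,
\gl_{\Gamma*}\Delta^!\Big(V_\infty\times\prod_{v\text{ stable}}V_v\Big).
\end{equation}
Here $\Delta^!$ matches the evaluations in $D$ along the edges, $\gl_\Gamma$ glues
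and stabilizes the projected maps, and the factors are as follows.
\begin{itemize}
\item If the target expands, $V_\infty$ is the virtual class of the rubber space
capped with $\prod_ed_e/(-t-\psi_\infty)$, where $\psi_\infty$ is the cotangent
class of the rubber target at the end where it is attached. The rubber has no
orbifold structure, so this class is fixed. If the target does not expand, this
factor is omitted.
\item For a stable vertex, with $\rho_v$ the rank of $-R\pi_*\mathcal L$,
\[
V_v=\prod_{e\in E(v)}\frac{rd_e}{t+\xi_e-d_e\psi_e}\,
\sum_{j\geq0}\Big(\frac tr\Big)^{\rho_v-j}
\epsilon_*\big(c_j(-R\pi_*\mathcal L)\cap[\M_{\sigma_v}(\mathcal D_0)]^{\vir}\big).
\]
The product comes from the nodes. The sum is the equivariant Euler class of
$-R\pi_*\mathcal L$. The edges contribute no further factor, because $0<d_e<r$.
\end{itemize}

By \eqref{eq-rank}, $\rho_v=g_v-1+|E(v)|+\nu_v+\delta_v$, and so
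\[
r^{\nu_v+\delta_v}V_v=t^{\nu_v+\delta_v-1}
\prod_{e\in E(v)}\frac{d_e}{1+(\xi_e-d_e\psi_e)/t}\cdot H_{\sigma_v}.
\]
All dependence on $(k,r)$ on the right is inside $H_{\sigma_v}$. By
connectedness, exactly one graph has unexpanded target. It has a single vertex
over $0$, of type $\sigma$, and an edge of degree $-a_i$ for each $i\in I$. Thus
\eqref{eq-loc}, multiplied by $r^{\nu+\delta}$, becomes
\begin{equation}\label{eq-key}
Z_{\sigma,I}=
\frac{t^{\nu+\delta-1}H_\sigma}{\prod_{i\in I}\big(1+(\xi_i+a_i\psi_i)/t\big)}
+T_{\sigma,I},
\qquad
T_{\sigma,I}=\sum_{\Gamma\text{ expanded}}\Phi_\Gamma\big((H_{\sigma_v})_v\big),
\end{equation}
where each $\Phi_\Gamma$ is a fixed multilinear map (a fixed class, if there is
no stable vertex). Denominators are expanded in $1/t$, and the expansions are
finite by nilpotence.

Choose an ample line bundle $\mathcal O_D(1)$, and define the positive integer
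\[
\|\sigma\|=2g-2+(n+2\delta)+3\int_\beta c_1(\mathcal O_D(1)).
\]

\begin{lemma}\label{lem-smaller}
Every type $\sigma_v$ occurring in $T_{\sigma,I}$ satisfies
$\|\sigma_v\|<\|\sigma\|$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be an expanded graph with a stable vertex. Attach a number to each
vertex of $\Gamma$ by the same formula, with $n+2\delta$ replaced by the number of
its markings and edges. These numbers sum to $\|\sigma\|$. Over $0$ they are
$\|\sigma_v\|$ at stable vertices and $0$ at points.

A vertex over $\infty$ has an edge, by connectedness. If its class on $D$ is
nonzero, its number is positive. If its class is zero, its contact orders at the
two ends of the rubber have the same sum, so it also has a relative marking. Its
number is then nonnegative, and vanishes only if it has genus $0$ and no other
marking or edge. Such a component is a trivial cylinder. A stable rubber map does
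not consist only of trivial cylinders, so some vertex over $\infty$ has a
positive number.
\end{proof}

\begin{proposition}\label{prop-main}
For every type $\sigma$ and every $I$,
\[
\deg H_\sigma\leq\mu(g,\delta)\qquad\text{and}\qquad
\deg Z_{\sigma,I}\leq\mu(g,\delta).
\]
\end{proposition}

\begin{proof}
We use induction on $\|\sigma\|$. By Lemma~\ref{lem-smaller} and \eqref{eq-add},
$\deg T_{\sigma,I}\leq\mu(g,\delta)$ for every $I$. In view of \eqref{eq-key}, it
is enough to bound $H_\sigma$.

The series $H_\sigma$ does not depend on $I$, so we are free to choose
$I=\{i\leq n:a_i<0\}$. That is, we turn every large age into a contact order at
infinity. Then $\nu=0$, and \eqref{eq-key} says
\[
K:=\frac{\sum_jt^{\,g-1+\delta-j}\,h_{\sigma,j}}
{\prod_{i\in I}\big(1+(\xi_i+a_i\psi_i)/t\big)}=Z_{\sigma,I}-T_{\sigma,I}.
\]
Split $K$ according to the sign of the exponent of $t$.
\begin{itemize}
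\item By \eqref{eq-Z}, the part with negative exponents equals the corresponding
part of $-T_{\sigma,I}$. So it has degree at most $\mu(g,\delta)$.
\item The part with nonnegative exponents is a fixed linear expression in the
$h_{\sigma,j}$ with $j\leq g-1+\delta$. These $j$ are at most $g$, so
Lemma~\ref{lem-low} gives $\deg h_{\sigma,j}\leq g+j\leq2g-1+\delta$.
\end{itemize}
Hence $\deg K\leq\mu(g,\delta)$. The same bound holds for
\[
H_\sigma=t^{1-\delta}\prod_{i\in I}\big(1+(\xi_i+a_i\psi_i)/t\big)\cdot K.
\qedhere
\]
\end{proof}

\begin{remark}
For $\delta=0$, the statement about $H_\sigma$ recovers
\cite[Corollary 4.2]{FWY} and \cite[Lemma 4]{TYdeg}. In genus zero the induction
uses Lemma~\ref{lem-low} only for $j=0$, where
$h_{\sigma,0}=[\M_\sigma(D)]^{\vir}$. So Theorem~\ref{thm-zero} does not need
Lemma~\ref{lem-mean}.
\end{remark}

\subsection{The general case}

\begin{proof}[Proof of Theorems~\ref{thm-zero} and~\ref{thm-main}]
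Blow up $D\times\{0\}$ in $X\times\mathbb A^1$, and take the $r$-th root along
the strict transform of $D\times\mathbb A^1$. This degenerates $X_{D,r}$ to
$X\cup_{D=D_\infty}Y_{D_0,r}$. The family maps to $X$, sending the root divisor
and $Y_{D_0,r}$ to $D$, so $\tau$ extends over the family.

Let $\M$ be the moduli space that defines $F_\delta$. We apply the degeneration
formula for virtual classes, together with the product rule for disconnected
domains (\cite{Li}; for orbifolds, \cite[Sections 4 and 5]{AF}). It gives the
following identity in $\mathsf A_\delta$:
\begin{equation}\label{eq-deg}
\tau_*[\M]^{\vir}=\sum_\Lambda\frac{\prod_ed_e}{|\Aut\Lambda|}\,
\gl_{\Lambda*}\Delta^!\Big(\prod_u[\M_u]^{\vir}\times
\prod_v\epsilon_*[\M_v]^{\vir}\Big).
\end{equation}
Here $\Lambda$ runs over the connected bipartite graphs that distribute the
genus, class and markings between the two sides. The spaces $\M_u$ and $\M_v$
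parametrize connected relative maps to $(X,D)$ and to $(Y_{D_0,r},D_\infty)$
respectively. The edges match their relative markings, of contact orders $d_e$.

The effective classes $\beta_u$ and the images of the projected classes $\beta_v$
sum to $\beta$, and $\sum_ed_e=\sum_u\int_{\beta_u}[D]$. So $\Lambda$ lies in a
fixed finite set. All markings of nonzero weight lie on the vertices $v$. At such
a vertex, the degree of $\mathcal O(\mathcal D_0)$ is congruent modulo
$\mathbb Z$ to the sum of the ages, which is again condition \eqref{eq-bal}. By
($*$), the set of graphs is therefore fixed, and each $v$ is of one of two kinds.
\begin{itemize}
\item Its projection to $D$ is unstable. Then it is a totally ramified cover of a
fiber, with one edge $e$ and one marking of weight $d_e$. In this case $\epsilon$
denotes the map to $D$, and the factor is the fixed class $[D]/d_e$.
\item Otherwise $\M_v=\M_{\sigma_v,I_v}$ for a type $\sigma_v$, where $I_v$
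indexes the edges at $v$.
\end{itemize}
The vertices of the second kind satisfy $\sum\nu_v=m_-$, $\sum\delta_v=\delta$ and
$\sum g_v\leq g$. The classes $[\M_u]^{\vir}$ are fixed. Multiplying
\eqref{eq-deg} by $r^{m_-+\delta}$ thus writes $F_\delta$ as a finite sum of fixed
multilinear expressions in the classes $Z_{\sigma_v,I_v}|_{t=0}$.
Proposition~\ref{prop-main} and \eqref{eq-add} give
\[
\deg F_\delta\leq\mu(g,\delta).
\]

For $\delta=1$ this is part (1). For $\delta=0$ it is the first assertion of (2).
The second assertion is the first one applied to the vector $(\vec k,k_a,-k_a)$.
By (2), $P(k_a,r)$ has degree at most $\mu(g,0)$ in $r$ for every integer
$k_a>d_0$, and (3) follows. Taking $g=0$ gives Theorem~\ref{thm-zero}.
\end{proof}

\begin{example}\label{ex}
Let $X=\mathbb P^1$, let $D$ be a point, and let $\beta=0$. The maps then factor
through $\mathcal D_0$, with obstruction bundle $R^1\pi_*\mathcal L$. In both
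cases below this bundle has rank one, so $F_1=h_{\sigma,1}$ can be read from
\eqref{eq-grr}.

Take $g=0$ and $\vec k=(a,-a)$ with $a>0$. For all $k\geq1$ and $r>a+k$, the
degree of $F_1$ on $\M_{0,4}$ is
\[
-\tfrac r2\Big(2B_2(0)-2B_2(\tfrac ar)-2B_2(\tfrac kr)
+B_2(\tfrac{a+k}r)+B_2(\tfrac{|a-k|}r)\Big)=-\min\{a,k\}.
\]
So the threshold $d_0$ is necessary.

Take $g=1$ and $m=0$. On $\M_{1,2}$ we find
\[
F_1=-\lambda_1-\tfrac12k(r-k)(\psi_1+\psi_2),
\]
which attains the bounds in both (1) and (3) of Theorem~\ref{thm-main}.
\end{example}

\section{The loop axiom}\label{sec-loop}

For completeness we derive the application in \cite[Theorems 1.7 and 1.8]{You},
by the argument given there. This section alone uses the theorem of Fan, Wu and
You \cite[Theorem 3.13]{FWY} that the constant term of $F_0(r)$ is the relative
Gromov--Witten cycle of $(X,D)$ with contact orders $\vec k$.

Fix $\beta$, $\vec k$ and insertions at the $m$ markings, with $2g+m>0$. Let
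$\Omega_{g+1}\in H^*(\M_{g+1,m})$ be the resulting relative Gromov--Witten class.
For $i\in\mathbb Z$, let $\Omega_g(i)\in H^*(\M_{g,m+2})$ be the relative class
with two more markings, of contact orders $i$ and $-i$, at which we insert the
diagonal of $D$ (of $X$, if $i=0$). Let $Q(k,r)$ be obtained from $P(k,r)$ by
capping with the $m$ insertions and the diagonal of $D$, and pushing forward to
$\M_{g,m+2}$. Let $\rho_l:\M_{g,m+2}\to\M_{g+1,m}$ be the gluing map.

\begin{corollary}
For every $d\geq d_0$,
\[
\rho_l^*\Omega_{g+1}=\sum_{i=-d}^{d}\big(\Omega_g(i)-Q(i,0)\big).
\]
\end{corollary}

\begin{proof}
The loop axiom for $X_{D,r}$ expresses the pull-back of the genus $g+1$ class as a
sum of genus $g$ classes over the $r$ sectors. Multiply it by $r^{m_-}$ and take
constant terms in $r$. On a twisted sector, the inverse pairing supplies the extra
factor $r$ in the definition of $F_1$. The sectors of weights $-d,\dots,d$ give
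$\sum_i\Omega_g(i)$.

Choose a polynomial $S$ with $S(k+1,r)-S(k,r)=Q(k,r)$. By
Theorem~\ref{thm-main}, the remaining sectors sum to $S(r-d,r)-S(d+1,r)$. At $r=0$
this equals $-\sum_{i=-d}^dQ(i,0)$.
\end{proof}

When $g=0$, the class $Q$ is constant and the remaining sectors sum to
$(r-2d-1)Q$. So $Q$ is the coefficient of $r$ in the pull-back of the normalized
genus one orbifold class, and the correction term is $-(2d+1)Q$, as in
\cite[Theorem 1.7]{You}.

\end{document}
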